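\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ver}{vert}

\begin{document}

\title[Locked subpolytopes]{Shephard's Conjecture on Stacked Polytopes\\ Fails in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $4$-polytope none of whose realizations is a subpolytope of a stacked $4$-polytope. This settles the last open case of a conjecture of Shephard. More generally, for $d\ge4$ every $d$-polytope with algebraic coordinates is a subpolytope of a $d$-polytope whose combinatorial type determines it up to projective transformations. We also deduce a conjecture of Chen and Padrol: for every $d\ge 4$, some $d$-polytope has no realization in which all vertices avoid a ball and all facets cut it.
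\end{abstract}
\maketitle

\section{Introduction}

A polytope is stacked if it can be obtained from a simplex by repeatedly adding a vertex beyond a single facet. A subpolytope of a polytope is the convex hull of some of its vertices. Shephard~\cite{shephard} observed in 1974 that a good approximation of a ball is never a subpolytope of a stacked polytope. He conjectured that this obstruction is only metric, so that every combinatorial type of $d$-polytope is realized by a subpolytope of a stacked $d$-polytope; see also Kalai~\cite{kalai}.

K\"omhoff~\cite{komhoff} proved the conjecture for $d=3$. Adiprasito and Padrol~\cite{ap} disproved it for $d=5$, by an argument that extends to higher dimensions, and left the case $d=4$ open. We settle this case.

\begin{theorem}[Main result]\label{thm:main}
For every $d\ge4$, and in particular for $d=4$, there is a $d$-polytope none of whose realizations is a subpolytope of a stacked $d$-polytope.
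\end{theorem}

Call a subpolytope $P$ of $Q$ \emph{locked} if every realization of $Q$ moves the vertices of $P$ by a projective transformation. The Stamp Theorem of Below~\cite{below} and Dobbins~\cite{dobbins} says that every $k$-polytope with algebraic coordinates is a locked face of a $(k+2)$-polytope. Adiprasito and Padrol apply it to a nearly round $3$-polytope. In dimension $4$ it only locks a polygon, and every polygon is stacked. We remove the loss of two dimensions.

\begin{theorem}\label{thm:lock}
Let $d\ge4$, let $P$ be a $d$-polytope with algebraic coordinates, and let $F$ be a facet of $P$. Then $P$ is a locked subpolytope of a $d$-polytope that has $F$ as a facet.
\end{theorem}

The construction also settles a problem about spheres. By the disk packing theorem, every $3$-polytope has a realization whose edges are tangent to a sphere. A much weaker requirement is that the vertices avoid a ball and the facets cut it. Padrol and Ziegler~\cite[Question~15]{pz} asked whether every polytope has such a realization, and Chen and Padrol~\cite[Conjecture~8.1]{cp} conjectured that there are counterexamples in every dimension $d\ge4$. Their conjecture follows from the case $m=2$ of the next theorem.

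\begin{theorem}\label{thm:scribe}
For all $d\ge4$ and $m\ge1$, there is a $d$-polytope such that, in every realization, no algebraic hypersurface of degree at most $m$ meets all the facets.
\end{theorem}

One step of the proof resembles an argument in Chen's work on Apollonian ball packings~\cite[Theorem~4.1]{chen}. There, each Descartes configuration is unique up to M\"obius transformations, and consecutive configurations overlap so much that uniqueness spreads over the whole packing of a stacked polytope. Here, uniqueness spreads similarly for the projective group. The role of a Descartes configuration is played by the $2$-faces around a truncated simple vertex, and each of these faces is locked by stacking an auxiliary $4$-polytope onto it. The use of slopes in polygons for arithmetic, and of glued polytopes to impose constraints, goes back to Richter-Gebert~\cite{rg}. Polytopes with constrained realizations were suggested as an approach to the scribability conjecture in~\cite{cp}, where the suggestion is credited to Adiprasito. Our proofs do not depend on the results of these papers.

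Section~\ref{sec:prelim} fixes the notation and recalls Shephard's obstruction. Polygons are locked in Section~\ref{sec:polygons}, and Theorems~\ref{thm:lock} and~\ref{thm:main} are proved in Section~\ref{sec:polytopes}. Section~\ref{sec:discuss} contains the proof of Theorem~\ref{thm:scribe} and a sharp form of the Stamp Theorem.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Realizations}
A polytope is \emph{algebraic} if the coordinates of its vertices are real algebraic numbers. A vertex of a $d$-polytope is \emph{simple} if it lies in exactly $d$ facets. A \emph{realization} of a $d$-polytope $Q$ is a bijection from $\ver Q$ onto the vertex set of a polytope in $\R^d$ that induces an isomorphism of face lattices. We use the same word for the image polytope.

For $x\in\R^d$ we write $\hat x=(1,x)\in\R^{d+1}$. The \emph{span} of a set of points is the linear span of the corresponding vectors $\hat x$. The span of a $k$-face has dimension $k+1$ and contains no vertex outside that face. A linear functional \emph{exposes} a face if it vanishes on the vertices of the face and is positive on all other vertices.

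\begin{definition}
A map $\rho$ on a finite set $V$ of points is \emph{projective} if there is an injective linear map $T$ on the span of $V$ such that $T\hat v$ is a positive multiple of $\widehat{\rho(v)}$ for every $v\in V$. A subpolytope $P$ of $Q$ is \emph{locked} if every realization of $Q$ is projective on $\ver P$.
\end{definition}

The following fact will be used several times.

\begin{lemma}\label{lem:three}
Let $U_1,U_2,U_3$ be linear subspaces of dimension $k$ whose pairwise intersections have dimension $k-1$. If $U_3\not\subset U_1+U_2$, then the three intersections coincide.
\end{lemma}
\begin{proof}
The space $U_3\cap(U_1+U_2)$ has dimension at most $k-1$ and contains $U_3\cap U_1$ and $U_3\cap U_2$. These two are therefore equal, hence contained in $U_1\cap U_2$, hence equal to it.
\end{proof}

\subsection{Stacked polytopes}
A stacked $d$-polytope is triangulated by the simplices used in its construction. For $d\ge3$, every edge of these simplices is an edge of the polytope. The next lemma is essentially due to Shephard~\cite{shephard}; see also~\cite{ap}. We prove it with cones, because a projective transformation that keeps a subpolytope bounded need not keep the whole polytope bounded.

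\begin{lemma}\label{lem:round}
Let $d\ge3$. Let $P$ be a $d$-polytope with vertices on the unit sphere, such that every unit vector is within distance $1/20$ of a vertex. Then no projective copy of $P$ is a subpolytope of a stacked $d$-polytope.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/20$ and $r=1-\varepsilon^2/2>0.99$. For every unit vector $u$ some vertex $v$ has $\langle u,v\rangle\ge r$, so $P$ contains the ball of radius $r$ around the origin.

Suppose the lemma fails. Then there is a pointed cone $C\subset\R^{d+1}$, linearly isomorphic to the cone over a stacked $d$-polytope, such that $\hat v$ generates an extreme ray of $C$ for every $v\in\ver P$. The interior of $C$ contains all $(s,y)$ with $\|y\|<rs$.

Let $(s,y)$ generate any extreme ray of $C$. Since $(1,0)$ is interior and $C$ is pointed, $y\ne0$, and we scale so that $\|y\|=1$. Choose $v\in\ver P$ with $\|v-y\|\le\varepsilon$. In
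\[
\hat v=(s,y)+(1-s,\,v-y)
\]
the second summand cannot be interior to $C$. Hence $\varepsilon\ge r(1-s)$, that is, $s\ge1-\varepsilon/r>1/1.06$.

So $C$ is the cone over a stacked polytope that lies between the balls of radii $0.99$ and $1.06$. Its edges avoid the interior of the smaller ball, so they have length at most $2\sqrt{1.06^2-0.99^2}<0.8$. But a simplex of the triangulation that contains the origin has diameter at least $0.99$, and this diameter is the length of an edge.
\end{proof}

\section{Locking polygons}\label{sec:polygons}

\subsection{Polygons with parallel chords}
A \emph{chain} is a finite sequence of points in $\R^2$ with increasing abscissae, such that the slopes between consecutive points strictly increase. Its points are the vertices of a convex polygon. A \emph{chord} joins two distinct points of the chain. A \emph{parallel realization} of a chain is a realization of this polygon that sends parallel chords to parallel chords.

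\begin{lemma}\label{lem:chain}
For every algebraic polygon $G$, there is a chain $A$ containing the vertices of a projective copy $G_0$ of $G$, such that every parallel realization of $A$ agrees on $\ver G_0$ with an invertible affine map.
\end{lemma}
\begin{proof}
Let $\gamma(t)=(t,t^2)$ and $p=(0,4)$. The chord $\gamma(s)\gamma(t)$ has slope $s+t$, and the chord $p\gamma(t)$ has slope $t-4/t$.

\emph{Construction.} Take a rational point just beyond an edge of $G$, and a rational line through it that misses $G$. Send the line to infinity and the point to the upward vertical direction. The vertices of $G$ then form a chain. After a shear and a translation, we obtain an algebraic copy $G_0$ whose chain ends at $\gamma(-6)$ and has all slopes less than $-11$.

Let $K=\Q(\theta)\subset\R$ be a number field of degree $D\ge2$ containing the coordinates of $G_0$. Multiplying $\theta$ by a suitable integer, we may assume that $\theta>5$ and that no other conjugate of $\theta$ lies between $\lfloor\theta\rfloor$ and $\lfloor\theta\rfloor+1$. Call the following chords \emph{special}:
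\[
p\,\gamma(\theta+j)\quad(0\le j\le D),\qquad g\,\gamma(k)\ \text{ and }\ g\,\gamma(k+1)\quad(g\in\ver G_0).
\]
Here $k\ge2$ is an integer so large that every special chord has slope greater than $4$. Put
\[
U=\Big\{\sum_{i=0}^{D-1}\frac{n_i\theta^i}{q}\ \Big|\ n_i\in\mathbb Z,\ |n_i|\le R\Big\}\cap[2,\infty).
\]
We choose the positive integers $q$ and $R$ so that $U$ contains $2$, $3$, the numbers $\theta+j$ for $0\le j\le D$, and $\sigma-2$ for every slope $\sigma$ of a special chord. Increasing $R$, we may also assume that for each $\omega=\theta^i/q$, $0\le i<D$, at least five elements $t\in U$ have $t+\omega\in U$. Finally, take an integer $L\ge\max(11,\,k+1,\,5+\max U)$ and let
\[
A=\ver G_0\cup\{\gamma(-5),\gamma(-4),p\}\cup\gamma\big(\{2,3,\dots,L\}\cup U\cup(U+1)\big).
\]
The slopes along $\gamma(-6),\gamma(-5),\gamma(-4),p,\gamma(2)$ are $-11,-9,-3,0$, so $A$ is a chain. Let $\alpha$ be a parallel realization of $A$. No three points of its image are collinear.

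\emph{Step 1: integer points.} Put $c_t=\alpha(\gamma(t))$ for integers $2\le t\le L$, and $e_t=c_{t+1}-c_t$. Since $c_{t-1}c_{t+2}$ is parallel to $c_tc_{t+1}$, we have $e_{t-1}+e_{t+1}=\mu_te_t$ for some real $\mu_t$. The vector $c_{t+2}-c_{t-2}=\mu_{t-1}e_{t-1}+\mu_te_t$ is parallel to $c_{t+1}-c_{t-1}=e_{t-1}+e_t$. So all $\mu_t$ have a common value $\mu$, and $c_{t+1}-\mu c_t+c_{t-1}$ is constant.

Use this recurrence to define $c_t$ for all $t\in\mathbb Z$. The determinant $\det(e_t,e_{t+1})$ is a non-zero constant, so after an affine map we have $c_0=(0,0)$ and $c_{\pm1}=(\pm1,1)$. Then $c_{-t}$ is the mirror image of $c_t$ in the vertical axis, and
\[
c_2=(\mu,\ \mu+2),\qquad c_4=(\mu^3-2\mu,\ \mu^3+2\mu^2).
\]
For a fixed integer $s$, the vectors $x_t=c_t-c_{s-t}$ satisfy $x_{t+1}=\mu x_t-x_{t-1}$ and $x_{s-t}=-x_t$. Two consecutive terms next to $t=s/2$ are thus linearly dependent, and not both zero. So all the $x_t$ span a single line $\Lambda_s$.

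Let $s\in\{-5,-4\}$ and $t\in\{10,11\}$. The chord $\gamma(s)\gamma(t)$ is parallel to $\gamma(2)\gamma(s+t-2)$, so $\alpha(\gamma(s))$ lies on the line $c_t+\Lambda_{s+t}$. The two values of $t$ give distinct lines, and both contain $c_s$. Hence $\alpha(\gamma(s))=c_s$.

The chords $p\gamma(2)$, $p\gamma(4)$, $p\gamma(-4)$ are parallel to $\gamma(-4)\gamma(4)$, $\gamma(-4)\gamma(7)$, $\gamma(-5)\gamma(2)$ respectively. So $\alpha(p)$ lies on the lines $c_2+\Lambda_0$, $c_4+\Lambda_3$ and $c_{-4}+\Lambda_{-3}$. The first is horizontal, and the other two are distinct mirror images of each other. Therefore $\alpha(p)=(0,\mu+2)$. The line $c_4+\Lambda_3$ also contains $c_{-1}$, whence
\[
0=\det\big(c_4-\alpha(p),\ \alpha(p)-c_{-1}\big)=(\mu+1)(\mu-2)(\mu^2+\mu-1).
\]
If $\mu\ne2$, the roots of $z^2-\mu z+1$ are primitive third or fifth roots of unity, and $(c_t)$ has period $3$ or $5$. This is impossible, as $c_2,\dots,c_7$ are distinct. So $\mu=2$, and $\alpha$ fixes $p$ and $\gamma(2),\gamma(3),\dots,\gamma(L)$.

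\emph{Step 2: the parabola.} For $t\in U$, write $\alpha(\gamma(t))=(x,y)$ and $\alpha(\gamma(t+1))=(x',y')$. For $n=L-3,L-2,L-1$, the chords $\gamma(t)\gamma(n+1)$ and $\gamma(t+1)\gamma(n)$ are parallel, so
\[
(n+1-x)(n^2-y')-(n-x')\big((n+1)^2-y\big)=0 .
\]
The left side has degree at most $2$ in $n$, so it vanishes identically. The coefficient of $n^2$ gives $x'=x+1$, and the value at $n=x-1$ then gives $y=x^2$. Thus $\alpha(\gamma(t))=\gamma(\tau(t))$ for a function $\tau\colon U\to\R$.

\emph{Step 3: addition.} Fix $\omega=\theta^i/q$, and consider the elements $t\in U$ with $t+\omega\in U$. If $t,t'$ are two of them and $t'\ne t\pm\omega$, the parallel chords $\gamma(t+\omega)\gamma(t')$ and $\gamma(t)\gamma(t'+\omega)$ give
\[
\tau(t+\omega)-\tau(t)=\tau(t'+\omega)-\tau(t').
\]
If $t'=t\pm\omega$, the same equality follows by comparing both with a third element, which exists because there are at least five. Every element of $U$ is joined to $\max U$ by such steps $+\omega$ within $U$. So $\tau$ is, up to an additive constant, the restriction of a $\Q$-linear map $\varphi\colon K\to\R$. From $\tau(2)=2$ and $\tau(3)=3$ we get $\varphi(1)=1$, and the constant is zero.

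A special chord of slope $\sigma$ is parallel to $\gamma(2)\gamma(\sigma-2)$. Its image therefore has slope $\varphi(\sigma)$.

\emph{Step 4: inversion.} Put $\theta'=\varphi(\theta)$. As $\alpha$ preserves the cyclic order, $\theta'$ lies between $\lfloor\theta\rfloor$ and $\lfloor\theta\rfloor+1$. The special chord $p\gamma(\theta+j)$ is sent to $p\gamma(\theta'+j)$, and comparing slopes gives
\[
\varphi\Big(\frac1{\theta+j}\Big)=\frac1{\theta'+j}\qquad(0\le j\le D).
\]
Let $\Pi(z)=\prod_{j=0}^D(z+j)$. By partial fractions,
\[
\varphi\big(f(\theta)/\Pi(\theta)\big)=f(\theta')/\Pi(\theta')
\]
for every $f\in\Q[z]$ of degree at most $D$. Taking for $f$ the minimal polynomial of $\theta$, we find that $\theta'$ is a conjugate of $\theta$, so $\theta'=\theta$. The same formula now shows that $\varphi$ is the identity on $K$.

Hence $\alpha$ preserves the slope of every special chord. Each $g\in\ver G_0$ is the intersection of two special chords through the fixed points $\gamma(k)$ and $\gamma(k+1)$, so $\alpha(g)=g$.
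\end{proof}

\subsection{Products of polygons}
We now encode parallel chords in the faces of a $4$-polytope. One facet next to the polygon will be lost when this polytope is attached to another, so the encoding must not use that facet. For this reason the statement of the Stamp Theorem is not sufficient here.

\begin{definition}
An \emph{anchor} for a polygon $G$ consists of a $4$-polytope $\Sigma$, a $2$-face $G_0$ of $\Sigma$ that is a projective copy of $G$, and a facet $E\supset G_0$, with the following property. Let $\iota$ be an injection from $\ver\Sigma$ to the vertex set of a polytope of any dimension, which sends every proper face of $\Sigma$ other than $E$ onto a face of the same dimension. Then $\iota$ is projective on $\ver G_0$.
\end{definition}

\begin{theorem}\label{thm:anchor}
Every algebraic polygon has an anchor.
\end{theorem}
\begin{proof}
Let $A=\{a_1,\dots,a_n\}$ and $G_0$ be given by Lemma~\ref{lem:chain}, with the points numbered from left to right. Make the following list $A_1,\dots,A_m$ of subsets of $A$:
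\begin{enumerate}
\item[(i)] first $A_1=\ver G_0$, and then $A_2=A_3=A_4=A$;
\item[(ii)] for each $1<i<n$, three consecutive copies of $A\setminus\{a_i\}$;
\item[(iii)] for each pair of parallel chords, two consecutive sets: the points on or above the line of the first chord, and the points on or above the line of the second.
\end{enumerate}
Extend the chain to the right by six points $a_{n+1},\dots,a_{n+6}$. For each $j\ge2$, add the first three of them to $A_j$ if $j$ is even, and the last three if $j$ is odd. The new points lie strictly above the line of every chord of $A$.

Let $b_1,\dots,b_m$ be the vertices of any convex polygon, in cyclic order, and put
\[
\Sigma=\conv\{(a_i,b_j)\mid a_i\in A_j\}\subset\R^4.
\]
This is a subpolytope of a product of two polygons. Its vertices with a given $i$ form a \emph{column}, and those with a given $j$ form a \emph{row}. Every row, and each of the first $n$ columns, is a $2$-face. Two cyclically consecutive rows form a facet, and so do columns $i$ and $i+1$ for $i<n$. We identify $G_0$ with row $1$, and let $E$ be the facet formed by rows $m$ and $1$.

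If two consecutive rows have edges with the same outer normal, then these edges span a quadrilateral $2$-face of $\Sigma$. The same holds for consecutive columns.

Let $\iota$ be as in the definition, and let $v_{ij}$ be the vector $\hat x$ for $x=\iota(a_i,b_j)$. Let $C_i$ ($i\le n$) and $R_j$ be the spans of the images of column $i$ and row $j$. They have dimension $3$, and each is spanned by any three of its vectors $v_{ij}$. Consecutive ones meet in dimension $2$, because they span the image of a facet.

\emph{The columns share a line.} Fix $1<i<n$, and let $j-1,j,j+1$ be the rows listed for $i$ in~(ii). The sets $\{a_{i-1},a_{i+1}\}\times\{b_j,b_{j\pm1}\}$ are quadrilateral faces. Hence $v_{i-1,j\pm1}\in C_{i+1}+\R v_{i-1,j}$, and so $C_{i-1}\cap C_{i+1}$ has dimension $2$. Moreover $C_{i+1}\not\subset C_{i-1}+C_i$, since the latter is the span of a face that misses column $i+1$. By Lemma~\ref{lem:three}, applied for each $i$, the spaces $C_1,\dots,C_n$ contain a common $2$-dimensional space $M$.

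\emph{The rows share a line.} For $3\le j<m$, three consecutive points among $a_{n+1},\dots,a_{n+6}$ belong to $A_{j-1}$ and $A_{j+1}$ but not to $A_j$. The same argument, with rows and columns exchanged, shows that $N=R_j\cap R_{j+1}$ does not depend on $j$ for $2\le j<m$.

\emph{A parallel realization.} For $i<n$, the space $R_2\cap(C_i+C_{i+1})$ is spanned by $v_{i2}$ and $v_{i+1,2}$. Three edge lines of a convex polygon are never concurrent, even at infinity, so $R_2\cap M=0$. Let $\pi\colon R_2\oplus M\to R_2$ be the projection.

A functional $\eta$ exposing the image of row $3$ vanishes on $N$ and is positive on row $2$. The points $x_i=v_{i2}/\eta(v_{i2})$, $i\le n$, lie in the affine plane $R_2\cap\{\eta=1\}$, whose direction is $N$, and $a_i\mapsto x_i$ is a realization of $\conv A$. We have $C_i=M\oplus\R x_i$. A functional exposing the image of another of the first $n$ columns vanishes on $M$ and is positive on column $i$. So $\pi(v_{ij})$ is a positive multiple of $x_i$.

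Take two parallel chords of $A$, listed in rows $j$ and $j+1$ by~(iii). They span a quadrilateral face, so the spans of their images share a vector $y\ne0$. This vector lies in $R_j\cap R_{j+1}=N\subset R_2$, so $\pi(y)=y$. Applying $\pi$, we see that both corresponding chords of $\{x_i\}$ have direction $y$. Thus $a_i\mapsto x_i$ is a parallel realization, and by Lemma~\ref{lem:chain} it is affine on $\ver G_0$.

Finally, $\pi$ maps $R_1$ onto $R_2$, hence isomorphically, and it sends each $v_{i1}$ to a positive multiple of $x_i$. So $\iota$ is projective on $\ver G_0$. The facet $E$ has not been used.
\end{proof}

\section{Locking polytopes}\label{sec:polytopes}

Throughout this section, $d\ge4$.

\subsection{Stacking onto a $2$-face}
An ordinary stacking adds one vertex near the relative interior of a facet. Here we add all the new vertices of an anchor near the relative interior of a $2$-face.

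\begin{lemma}\label{lem:stack}
Let $G$ be a $2$-face of a $d$-polytope $Z$, and let $(\Sigma,G_0,E)$ be an anchor for $G$. There is a projective copy $\Sigma'\subset\R^d$ of $\Sigma$, in which $G_0$ becomes $G$ and no other vertex belongs to $\ver Z$, such that the faces of $\conv(Z\cup\Sigma')$ include
\begin{enumerate}
\item[(i)] every face of $Z$ that does not contain $G$;
\item[(ii)] every proper face of $\Sigma'$ other than the copy of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E'$ be the second facet of $\Sigma$ containing $G_0$. Let $h_0$ and $f_0$ be functionals on $\R^5$ that expose $E'$ and $G_0$. They are independent, and their common kernel is the span of $G_0$. Since $d-2\ge2$, there are independent functionals $h$ and $f$ on $\R^{d+1}$ such that both $h$ and $-f$ expose $G$ in $Z$.

The projective map from $G_0$ to $G$ is given by a linear map between their spans. Extend it to a linear map $J\colon\R^5\to\R^{d+1}$ with $hJ=h_0$ and $fJ=f_0$. Choose $z$ in the relative interior of $G$, and put
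\[
J_t(w)=J(w)+t\,f_0(w)\,\hat z .
\]
We still have $hJ_t=h_0$ and $fJ_t=f_0$, and $J_t=J$ on the span of $G_0$. So $J_t$ is injective for every $t$. If $v$ is a vertex of $\Sigma$ outside $G_0$ and $t$ is large, then $J_t(\hat v)$ is a positive multiple of $\hat v_t$ for a point $v_t$, and $v_t\to z$ as $t\to\infty$. Let $\Sigma'$ be the resulting copy of $\Sigma$, for a large $t$.

A functional exposing a face of $Z$ that does not contain $G$ is positive at $z$, hence at the points $v_t$. This proves~(i).

The copy of $E'$ is exposed by $h$. The remaining faces in~(ii) come from faces of $\Sigma$ that do not contain $G_0$. Let $\psi_0$ expose such a face, and choose $\psi$ with $\psi J=\psi_0$. Then $\psi(\hat z)>0$. The functional $\psi_t=\psi-t\,\psi(\hat z)f$ satisfies $\psi_tJ_t=\psi_0$. For large $t$ it is positive on the vertices of $Z$ outside $G$, since $f$ is negative there. So it exposes the required face.
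\end{proof}

\subsection{Truncated vertices}
Two locked polygons with a common edge may be moved by projective maps that disagree on the line of that edge, since two points do not determine a projective map of a line. A vertex that has been cut off supplies a third point.

\begin{definition}
A set $X$ of simple vertices of a polytope $S$ is a \emph{spine} if it induces a connected subgraph of the graph of $S$, and every other vertex has a neighbor in $X$.
\end{definition}

\begin{theorem}\label{thm:spine}
Let $X$ be a spine of an algebraic $d$-polytope $S$. Let $S'$ be an algebraic polytope obtained by cutting off each $x\in X$, so that the vertices of $X$ are replaced by pairwise disjoint simplex facets $\Delta_x$. Then $S'$ is a locked subpolytope of a $d$-polytope $Q$ whose facets include all the $\Delta_x$ and all the facets of $S$ that miss $X$.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the set of $2$-faces of $S'$ that come from $2$-faces of $S$ meeting $X$. Every vertex of $S'$ lies in a member of $\mathcal G$.

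Starting from $S'$, apply Theorem~\ref{thm:anchor} and Lemma~\ref{lem:stack} to each $G\in\mathcal G$ in turn, and call the result $Q$. The polygon $G$ is not contained in another member of $\mathcal G$, in a facet listed in the statement, or in a face of an earlier anchor. So each step keeps all these faces, as well as all vertices. At the end, every proper face of every anchor, except its facet $E$, is a face of $Q$. In particular, every $G\in\mathcal G$ is a locked face of $Q$.

Let $\rho$ be a realization of $Q$, and write $v'=\widehat{\rho(v)}$. For each $G\in\mathcal G$, fix an injective linear map $T_G$ on the span of $G$ that sends $\hat v$ to a positive multiple of $v'$ for all $v\in\ver G$.

\emph{Around one vertex.} Let $x\in X$. The $d$ edges of $S$ at $x$ leave edges $u_iw_i$ of $S'$, with $u_i\in\Delta_x$. Let $L_i$ be the span of $u_i$ and $w_i$, which contains $\hat x$, and let $L_i'$ be the linear span of $u_i'$ and $w_i'$. For $i\ne j$, the $i$-th and $j$-th edges lie in a polygon $G_{ij}\in\mathcal G$. Its map $T_{ij}$ sends $L_i$ to $L_i'$ and $L_j$ to $L_j'$, so $T_{ij}\hat x$ spans $L_i'\cap L_j'$.

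For distinct $i,j,k$ we have $L_k'\not\subset L_i'+L_j'$, since the sum is the span of the face $\rho(G_{ij})$. By Lemma~\ref{lem:three}, all the vectors $T_{ij}\hat x$ are proportional. Multiply the maps $T_{ij}$ by non-zero scalars so that these vectors become equal.

On the $2$-dimensional space $L_i$, the maps $T_{ij}$ and $T_{ik}$ agree up to scalars at the three pairwise independent vectors $\hat x,\hat u_i,\hat w_i$. They are therefore proportional on $L_i$, and hence equal there. As $\hat x,\hat u_1,\dots,\hat u_d$ is a basis, the maps $T_{ij}$ are restrictions of a single linear map $T_x$ on $\R^{d+1}$.

For a vertex $v$ of $G_{ij}$ we have $T_x\hat v=\lambda_vv'$, where $\lambda_v\ne0$ has constant sign on $G_{ij}$. The polygons $G_{ij}$ are connected through the vertices $u_i$. Changing the sign of $T_x$ if necessary, we may thus assume that all $\lambda_v$ are positive.

\emph{From one vertex to the next.} Let $x,y\in X$ be adjacent, and let $u$ be a vertex of $S'$ on the edge $xy$. There is $\lambda>0$ with $T_x\hat u=\lambda T_y\hat u$. Consider a polygon $G\in\mathcal G$ that comes from a $2$-face containing $xy$. On its span, $T_x$ and $\lambda T_y$ are multiples of $T_G$ that agree at $\hat u$, so they are equal. These polygons together span $\R^{d+1}$. Hence $T_x=\lambda T_y$.

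Since $X$ is connected, all the $T_x$ are positive multiples of one map $T$. It sends $\hat v$ to a positive multiple of $v'$ for every $v\in\ver S'$. These vectors $v'$ span $\R^{d+1}$, because $\ver S'$ contains the vertices of a facet $\Delta_x$ of $Q$ and a further vertex. So $T$ is invertible, and $\rho$ is projective on $\ver S'$.
\end{proof}

\subsection{Main result}
It remains to surround a given polytope by a spine.

\begin{lemma}\label{lem:envelope}
Let $P$ be an algebraic $d$-polytope with a facet $F$. Then $P$ is a subpolytope of an algebraic $d$-polytope $S$ that has $F$ as a facet, and in which both $\ver S\setminus\ver F$ and $\ver S\setminus\ver P$ are spines.
\end{lemma}
\begin{proof}
We define $S$ as an intersection of half-spaces containing $P$. Begin with the facet half-spaces of a rational simplex that contains $P$ in its interior, and the half-space bounded by $\aff F$. For each facet $R$ of $F$, add a half-space whose boundary meets $P$ exactly in $R$. For each vertex $v$ of $P$ outside $F$, add $d$ half-spaces whose boundaries meet $P$ exactly in $v$.

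The hyperplanes allowed at each step form a non-empty open subset of the hyperplanes through $R$, or through $v$. So we can choose them one at a time, with algebraic coefficients, in such a way that the new hyperplane contains no intersection of earlier ones, except for intersections lying in $\aff R$, or in $\{v\}$.

By construction $S\cap\aff F=F$, so $F$ is a facet of $S$. Each vertex $v$ of $P$ outside $F$ lies on exactly $d$ of the hyperplanes, and they are independent, so $v$ is a simple vertex of $S$. A vertex of $S$ outside $\ver P$ does not lie in $\aff F$. By our choice, the hyperplanes through it are independent, so it is simple too.

In any polytope, the vertices outside a facet induce a connected graph, since each has an increasing path to the face farthest from that facet. Also, each vertex of the facet has a neighbor outside it. So $\ver S\setminus\ver F$ is a spine.

Let $v\in\ver P\setminus\ver F$. A proper face of $S$ through $v$ lies in one of the $d$ hyperplanes chosen for $v$, and thus contains no other vertex of $P$. So no neighbor of $v$ is a vertex of $P$. Moreover, any two neighbors of $v$ are joined by a path around a $2$-face that avoids $\ver P$. It follows that $\ver S\setminus\ver P$ is connected, and that every vertex of $P$ has a neighbor in it.
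\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lock}]
Take $S$ from Lemma~\ref{lem:envelope}, and apply Theorem~\ref{thm:spine} to $X=\ver S\setminus\ver P$. The polytope $P$ is a subpolytope of $S'$, so it is locked in $Q$. The facet $F$ misses $X$, so it is a facet of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rational points are dense on the unit sphere, so some rational $d$-polytope $P$ satisfies the hypothesis of Lemma~\ref{lem:round}. By Theorem~\ref{thm:lock}, it is locked in a $d$-polytope $Q$. If a realization of $Q$ were a subpolytope of a stacked $d$-polytope, then so would be a projective copy of $P$. This contradicts Lemma~\ref{lem:round}.
\end{proof}

Together with K\"omhoff's theorem, this shows that Shephard's conjecture holds exactly for $d\le3$.

\section{Discussions}\label{sec:discuss}

\subsection{Scribability}
The facets $\Delta_x$ in Theorem~\ref{thm:spine} can be made arbitrarily small, and their relative position is locked. A hypersurface that meets all of them must then pass close to prescribed points.

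\begin{proof}[Proof of Theorem~\ref{thm:scribe}]
Take a simplicial $d$-polytope $P$ with at least $\binom{d+m}{m}$ vertices outside a facet $F$. After a small generic rational perturbation, no non-zero polynomial of degree at most $m$ vanishes on all these vertices. Take $S$ from Lemma~\ref{lem:envelope}. The spine $X=\ver S\setminus\ver F$ contains them.

The polynomials of degree at most $m$ and norm $1$ form a compact set. So there is $\varepsilon>0$ such that none of them has a zero within distance $\varepsilon$ of every point of $X$. Cut off each $x\in X$ so that $\Delta_x$ lies within distance $\varepsilon$ of $x$, and let $Q$ be given by Theorem~\ref{thm:spine}.

Suppose that a non-zero polynomial of degree at most $m$ has a zero on every facet of a realization of $Q$. As $S'$ is locked, an invertible linear map $T$ sends the cone over each $\Delta_x$ onto the cone over the corresponding facet of this realization. Homogenize the polynomial to degree $m$, compose with $T$, and dehomogenize. The result is a non-zero polynomial of degree at most $m$ with a zero on every $\Delta_x$, contrary to the choice of $\varepsilon$.
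\end{proof}

In the terminology of~\cite{cp}, a face \emph{cuts} a ball if its relative interior meets the ball. It \emph{avoids} the ball if it is exposed by a hyperplane that has the polytope and the ball on the same side. A polytope is (strongly) \emph{$(i,j)$-scribable} if, in some realization, all $i$-faces avoid a ball and all $j$-faces cut it.

\begin{corollary}\label{cor:scribe}
For every $d\ge4$, there is a $d$-polytope that is not $(i,j)$-scribable for any $0\le i\le j\le d-1$.
\end{corollary}
\begin{proof}
In an $(i,j)$-scribed realization, every facet meets the ball and has no vertex in its interior. So every facet meets the bounding sphere, and Theorem~\ref{thm:scribe} applies with $m=2$. This also covers the spherical realizations allowed in~\cite{cp}: on a bounded section of the cone over such a realization, the sphere lies in a quadric.
\end{proof}

Non-scribable polytopes were previously known for $j-i\le d-2$ when $d$ is even, and for $j-i\le d-3$ when $d$ is odd~\cite{cp}. Corollary~\ref{cor:scribe} supplies all the remaining cases. It proves Conjecture~8.1 of~\cite{cp}, and Conjecture~8.2 there for odd $d\ge5$.

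\subsection{Locked facets}
Applying Theorem~\ref{thm:lock} to a pyramid and its base lowers the codimension in the Stamp Theorem from two to one.

\begin{corollary}
For $k\ge3$, every algebraic $k$-polytope is a locked facet of a $(k+1)$-polytope.
\end{corollary}

Neither hypothesis can be dropped, here or in Theorem~\ref{thm:lock}. Barnette and Gr\"unbaum~\cite{bg} showed that the shape of any one facet of a $3$-polytope can be prescribed freely, so a pentagon is never a locked facet. And every polytope has an algebraic realization by the Tarski--Seidenberg theorem, so a locked subpolytope is always a projective copy of an algebraic polytope.

\subsection{Simplicial polytopes}
Our counterexamples depend on the planarity of many $2$-faces, so they are far from simplicial. The method does not decide whether Theorem~\ref{thm:main} or Corollary~\ref{cor:scribe} holds with a simplicial polytope.

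\end{document}
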